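\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{The truncated moment problem with finite extremality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

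\begin{abstract}
Let $\beta$ be a real multisequence of degree $2n\geq 4$ whose moment matrix $\M(n)$ has rank $r$ and whose variety has $v<+\infty$ points. Curto, Fialkow and M\"oller proved that, when $v=r$, positivity and consistency characterize the existence of a representing measure, and that this measure is unique. We extend their theorem to $0\leq v-r<2n^2$, in any number of variables, with positivity and consistency imposed on an extension $\M(n+k)$. The number $k\leq\sqrt{2(v-r)}$ is explicit and is the least possible for each $n$ and $v-r$. For $n\geq4$ the range is also the largest possible. For all finite $v-r$ we determine the exact number of steps needed to reach a flat extension, for which Fialkow had obtained the bound $v-r$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $n\geq2$ and $d\geq 1$, and let $\beta\equiv\beta^{(2n)}=\{\beta_i\}_{i\in\mathbb{Z}_+^d,\,|i|\leq 2n}$ be a real multisequence. A \textit{representing measure} for $\beta$ is a positive Borel measure $\mu$ on $\R^d$ with $\beta_i=\int x^i\,d\mu$ for $|i|\leq 2n$. We write $\Pol:=\R[x_1,\dots,x_d]$, and $\Pol_j$ for the polynomials of degree at most $j$. The \textit{Riesz functional} $\Lambda$ on $\Pol_{2n}$ is given by $\Lambda(x^i):=\beta_i$, and the \textit{moment matrix} $\M(n)$ is the matrix of the form $\Lambda(fg)$ on $\Pol_n$. The \textit{variety} $\V$ is the set of common real zeros of the polynomials in $\ker\M(n)$. Put $r:=\rank\M(n)$ and $v:=\card\V$.

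A representing measure is supported in $\V$, and its support has at least $r$ points. Hence it can exist only if the following conditions hold:
\begin{align*}
&\text{(Positivity)} && \M(n)\geq0;\\
&\text{(Consistency)} && f\in\Pol_{2n},\ f|_{\V}\equiv0\ \Longrightarrow\ \Lambda(f)=0;\\
&\text{(Variety Condition)} && r\leq v.
\end{align*}
The same terms apply to an \textit{extension} $\M(n+k)$, i.e., to the moment matrix of a sequence $\beta^{(2n+2k)}$ that extends $\beta$. An extension $\M(m+1)$ of $\M(m)$ is \textit{flat} if the two ranks agree. The Flat Extension Theorem \cite{CuFi1,CuFi2} states that if $\M(m)\geq 0$ has a flat extension, then $\beta^{(2m)}$ has a $\rank\M(m)$-atomic representing measure.

R. Curto, L. Fialkow and H.M. M\"oller solved the \textit{extremal} case.

\begin{theorem}[{\cite[Theorem 1.3]{CFM}}]\label{cfm}
If $r=v$, then $\beta$ has a representing measure if and only if $\M(n)$ is positive and consistent. The measure is then unique and $r$-atomic.
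\end{theorem}

Following Curto and S. Yoo \cite{CuYo}, we call $v-r$ the \textit{extremality gap}. Theorem \ref{cfm} already fails for gap $1$ (cf.\ Section \ref{examples}). It was conjectured in \cite[Section 7]{CFM} that a soluble problem with finite variety reaches a flat extension after at most $v-r$ intermediate steps. Fialkow \cite{Fia} confirmed this bound. He proved that when $r\leq v<+\infty$, there is a representing measure if and only if some positive extension $\M(n+v-r+1)$ satisfies the variety condition.

Later work treats the planar case with $n=3$ \cite{CuYo}, matrices of rank at most $3n-3$ \cite{Ble2}, and extremal problems with harmonic column relations \cite{CuMo}. The core variety \cite{BlFi} gives a general existence criterion of a different, iterative, kind. To our knowledge, Fialkow's estimate has remained the best one in terms of the gap. We are thus led to the following question.

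\begin{question}\label{question}
For which values of $v-r$ does Theorem \ref{cfm} persist, if positivity and consistency are imposed on an extension $\M(n+k)$? How small can $k$ be?
\end{question}

The answer involves the increasing sequence of thresholds
\begin{equation}\label{thresholds}
E_n(k):=\begin{cases}
k(k+1)/2 & (0\leq k\leq n-2),\\
(n-1)^2 & (k=n-1),\\
(3n^2-3n+2)/2 & (k=n),\\
2n^2 & (k=n+1),
\end{cases}
\end{equation}
with the one exception $E_2(2):=5$. For $e\geq0$, let
\[
\kappa(n,e):=\max\{k:\ 0\leq k\leq n,\ E_n(k)\leq e\}.
\]
Since $E_n(k)\geq k^2/2$, we have $\kappa(n,e)\leq\min\{n,\sqrt{2e}\}$. Our main result reduces to Theorem \ref{cfm} when $v=r$.

\begin{theorem}\label{main}
Suppose $0\leq v-r<2n^2$, and let $k:=\kappa(n,v-r)$. The following are equivalent:\newline
(i) $\beta$ has a representing measure;\newline
(ii) $\beta$ has a unique representing measure;\newline
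(iii) $\M(n)$ has a positive, consistent extension $\M(n+k)$;\newline
(iv) $\M(n)$ has a positive extension $\M(n+k+1)$ that satisfies the variety condition.
\end{theorem}

For an arbitrary finite gap we obtain the following.

\begin{theorem}\label{allgaps}
Suppose $r\leq v<+\infty$.\newline
(a) With $k:=\kappa(n,v-r)$, $\beta$ has a representing measure if and only if $\M(n)$ has a positive extension $\M(n+k)$ that admits a flat extension.\newline
(b) With $k:=\lfloor\sqrt{2(v-r)}\rfloor$, conditions (i), (iii) and (iv) of Theorem \ref{main} are equivalent.
\end{theorem}

These bounds do not depend on $d$. Among such bounds, those of Theorem \ref{main}(iii) and Theorem \ref{allgaps}(a) are optimal.

\begin{theorem}\label{sharp}
Let $n\geq2$, $e\geq1$ and $k:=\kappa(n,e)$. Each of the following occurs for some $d$ and some $\beta^{(2n)}$ with $v-r=e$.\newline
(a) There is a positive, consistent extension $\M(n+k-1)$, but no representing measure.\newline
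(b) There is a representing measure, but no positive extension $\M(n+j)$ with $0\leq j<k$ admits a flat extension.\newline
(c) Provided $n\geq4$ and $e\geq2n^2$: there are infinitely many representing measures.
\end{theorem}

Question \ref{question} is therefore answered completely for $n\geq4$. For $n=2,3$ the value of $k$ is optimal, but we do not determine the exact gap at which uniqueness first fails (cf.\ Remark \ref{open}).

The proofs rest on a Cayley--Bacharach estimate for isolated real zeros (Theorem \ref{gap}), in which rectangular grids are extremal. For subsets of complete intersections, the conjectures of D. Eisenbud, M. Green and J. Harris \cite{EGH} predict this behavior, and a proof of their conjecture on Hilbert functions has recently been announced in \cite{OAI}. We do not use that result. Its hypothesis need not hold here, because polynomials with finitely many real zeros may have a complex zero set of positive dimension. Our use of slow growth of Hilbert functions follows A. Bigatti, A. Geramita and J. Migliore \cite{BGM}; see also \cite{ChMi}. The new ingredient is a Cauchy transform, which converts slow growth into an arc of \textit{real} zeros.

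Section \ref{relations} states the estimate and recalls the facts we need about Hilbert functions. Sections \ref{functionals} and \ref{cauchy} develop the algebraic and the real parts of its proof, which is completed in Section \ref{proofgap}. Section \ref{moment} contains the proofs of Theorems \ref{main} and \ref{allgaps}, and Section \ref{examples} that of Theorem \ref{sharp}. We end this section with a numerical illustration.

\begin{example}
For $n=3$, the thresholds $E_3(1),\dots,E_3(4)$ are $1,4,10,18$. In any number of variables, a sextic problem is thus decided by a positive, consistent $\M(4)$ if $1\leq v-r\leq3$, by $\M(5)$ if $4\leq v-r\leq9$, and by $\M(6)$ if $10\leq v-r\leq17$. For $n=10$ and $v-r=80$, we have $k=8$. Fialkow's criterion involves $\M(91)$, whereas Theorem \ref{main}(iv) gives the same criterion with $\M(19)$. \qed
\end{example}

\section{Isolated Real Zeros and Hilbert Functions}\label{relations}

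For a finite set $\Gamma\subseteq\R^d$, let
\begin{gather*}
\I_j(\Gamma):=\{f\in\Pol_j: f|_\Gamma\equiv0\},\qquad H_\Gamma(j):=\dim\Pol_j|_\Gamma,\\
e_n(\Gamma):=\card\Gamma-H_\Gamma(n).
\end{gather*}
The function $H_\Gamma$ increases strictly until it reaches $\card\Gamma$. The least $j$ with $H_\Gamma(j)=\card\Gamma$ is the \textit{interpolation degree} $\iota(\Gamma)$. A \textit{relation of degree $m$ with support} $\Gamma\neq\emptyset$ is a function $c:\Gamma\to\R\setminus\{0\}$ such that
\[
\sum_{p\in\Gamma}c(p)f(p)=0\qquad(f\in\Pol_m).
\]
Thus $\iota(\Gamma)>m$ if and only if some subset of $\Gamma$ is the support of a relation of degree $m$.

We say that $\Gamma$ is \textit{$n$-isolated} if each of its points is isolated in the real zero set of $\I_n(\Gamma)$. This property passes to subsets and to larger $n$. A finite variety $\V$ of a sequence $\beta^{(2n)}$ is $n$-isolated, since $\ker\M(n)\subseteq\I_n(\V)$.

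\begin{theorem}\label{gap}
Let $n\geq2$ and $1\leq k\leq n+1$. If an $n$-isolated set $\Gamma$ is the support of a relation of degree $n+k-1$, then $H_\Gamma(k-1)\geq E_n(k)$.
\end{theorem}

We postpone the proof and derive the consequence that we need.

\begin{corollary}\label{interp}
Let $\Gamma$ be $n$-isolated, with $e_n(\Gamma)\leq e$. If $e<2n^2$, then $\iota(\Gamma)\leq n+\kappa(n,e)$. In all cases, $\iota(\Gamma)\leq n+\sqrt{2e}$.
\end{corollary}

\begin{proof}
Suppose $\iota(\Gamma)\geq n+k$, where $1\leq k\leq n+1$. Let $c$ be a relation of degree $n+k-1$ with support $\Gamma'\subseteq\Gamma$, extended by zero to $\Gamma$. The functions $fc$ $(f\in\Pol_{k-1})$ are orthogonal to $\Pol_n|_\Gamma$ and form a space of dimension $H_{\Gamma'}(k-1)$. Hence $e\geq E_n(k)$, by Theorem \ref{gap}. This proves both assertions when $e<2n^2$.

If $e\geq2n^2$, let $m:=\lfloor\sqrt{e/2}\rfloor+1>n$. Then $\Gamma$ is $m$-isolated and $e_m(\Gamma)\leq e<2m^2$. The first assertion gives $\iota(\Gamma)\leq2m\leq\sqrt{2e}+2\leq \sqrt{2e}+n$.
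\end{proof}

The Hilbert function of a surface of degree $a$ in $\mathbb{P}^3$ is
\begin{equation}\label{sigma}
\sigma_a(j):=\sum_{i=0}^{j}(j+1-i)\min\{i+1,a\},
\end{equation}
the coefficient of $z^j$ in $(1-z^a)/(1-z)^4$. For $b<a$ and $b\leq j$ we have
\begin{equation}\label{additive}
\sigma_a(j)=\sigma_b(j)+\sigma_{a-b}(j-b).
\end{equation}
With $a:=\max\{1,k-n+3\}$, and apart from $E_2(2)=\sigma_3(1)+1$, the thresholds (\ref{thresholds}) are
\begin{equation}\label{Esigma}
E_n(k)=\sigma_a(k-1)\quad(1\leq k\leq n),\qquad E_n(n+1)=\sigma_4(n)-2.
\end{equation}

The next lemma collects special cases of theorems of Macaulay, Gotzmann and Green \cite[Sections 4.2 and 4.3]{BrHe}. A \textit{zero} of a set of forms always means a common projective zero over the algebraic closure.

\begin{lemma}\label{growth}
Let $\fa$ be a proper homogeneous ideal in a polynomial ring over a field of characteristic $0$. Let $q$ be the Hilbert function of the quotient, and let $j\geq1$.\newline
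(a) If $q(j)\leq j$, then $q(j)\geq q(j+1)\geq\cdots$. Consequently, if $q(m)\geq\min\{m+1,a\}$, then $q(i)\geq\min\{i+1,a\}$ for all $i\leq m$.\newline
(b) If $0<q(j+1)=q(j)\leq j$, then the ideal generated by $\fa_j$ agrees with $\fa$ in degree $j+1$. In all degrees $\geq j$ it agrees with the saturated ideal of a nonempty finite scheme, and it has a linear resolution.\newline
(c) If $q(j)\leq j$ and $\fa_m$ has no zero for some $m\leq j+1$, then $q(j+i)\leq\max\{q(j)-i,0\}$ for all $i\geq0$.\newline
(d) If $q(j)<\sigma_a(j)$, then the quotient by $\fa$ and two general linear forms has dimension at most $\min\{a-1,j\}$ in degree $j$.
\end{lemma}

\begin{proof}
Part (a) is Macaulay's bound.

In (b), Gotzmann's persistence theorem shows that $(\fa_j)$ has codimension $q(j)$ in every degree $\geq j$. It therefore defines a finite scheme of length $q(j)\leq j$. The saturated ideal of such a scheme is $j$-regular and has the same codimension in these degrees. So $(\fa_j)$ is its truncation in degree $j$, which has a linear resolution.

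Part (c) follows from (a) and (b).

For (d), let $q(j)=\binom{k_j}{j}+\binom{k_{j-1}}{j-1}+\cdots$ be the Macaulay representation. Since $q(j)<\binom{j+3}{3}$, we have $k_i\leq i+2$ for all $i$. The terms with $k_i=i+2$ are the first $b$ terms, for some $0\leq b\leq j$. They add up to $\sigma_b(j)$, so $b<a$. Two applications of Green's hyperplane restriction theorem give the bound $\sum_i\binom{k_i-2}{i}=b$.
\end{proof}

\section{Linear Functionals and Ideals of Finite Codimension}\label{functionals}

In this section $K$ is a field of characteristic $0$, $y=(y_1,\dots,y_s)$, and $\psi$ is a nonzero linear functional on $K[y]_{\leq\tau}$, the polynomials of degree at most $\tau$. Define
\[
N_j:=\{f\in K[y]_{\leq j}:\psi(fK[y]_{\leq\tau-j})=0\},\qquad G_j:=K[y]_{\leq j}/N_j,
\]
with $G_j=0$ for $j<0$ and for $j>\tau$. The homogeneous parts of degree $j$ of the elements of $N_j$ form a space $\bar N_j$, and $\bar N:=\bigoplus_j\bar N_j$ is a proper ideal. Let $q$ be the Hilbert function of $K[y]/\bar N$.

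Inclusion induces maps $\varepsilon_j:G_{j-1}\to G_j$, whose cokernels have dimension $q(j)$. The form $\psi(fg)$ puts $G_j$ and $G_{\tau-j}$ in duality, and $\varepsilon_j$ is the transpose of $\varepsilon_{\tau+1-j}$. Hence
\begin{equation}\label{duality}
\begin{gathered}
\dim\ker\varepsilon_j=q(\tau+1-j),\\
\dim G_j-\dim G_{j-1}=q(j)-q(\tau+1-j).
\end{gathered}
\end{equation}

For $0\leq\rho\leq\tau$, we say that $\psi$ is \textit{$\rho$-finite} if there is an ideal $\fb$ of $K[y]$ such that
\[
K[y]=K[y]_{\leq\rho}+\fb\qquad\text{and}\qquad\psi(\fb\cap K[y]_{\leq\tau})=0.
\]
In this case $\psi$ extends to a functional on $K[y]$ that vanishes on $\fb$, and $\psi$ is also $\rho'$-finite for $\rho\leq\rho'\leq\tau$.

We give three sufficient conditions. The first uses commuting multiplication operators, as in the algebraic proofs of the Flat Extension Theorem (cf.\ \cite{LaMo}).

\begin{lemma}\label{flat}
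Suppose $q(\rho+1)=0$. If $\tau\geq2\rho+2$, or if $\tau=2\rho+1$ and $q(\rho)\leq1$, then $\psi$ is $\rho$-finite.
\end{lemma}

\begin{proof}
By (\ref{duality}), $\varepsilon_j$ is bijective for $\rho+1\leq j\leq\tau-\rho$. So $\psi(fg)$ is a nondegenerate form on $G_\rho$. Define operators on $G_\rho$ by $Y_i[f]:=\varepsilon_{\rho+1}^{-1}[y_if]$; they are symmetric for this form.

We claim that the $Y_i$ commute. If $\tau\geq2\rho+2$, this holds because the injective map $\varepsilon_{\rho+2}\varepsilon_{\rho+1}$ sends $Y_iY_j[f]$ to $[y_iy_jf]$. In the other case, $Y_iY_j-Y_jY_i$ vanishes on the image of $\varepsilon_\rho$, so its rank is at most $q(\rho)\leq1$. Being skew-symmetric, it has even rank, and is therefore zero.

Let $\fb:=\{f:f(Y)[1]=0\}$. For $\deg f\leq\rho+1$ we have $f(Y)[1]=\varepsilon_{\rho+1}^{-1}[f]$. Thus $N_{\rho+1}\subseteq\fb$ and $\fb\cap K[y]_{\leq\rho}=N_\rho$. Since $q(\rho+1)=0$, a polynomial $f$ of degree $j$ is congruent, modulo the span of $N_{\rho+1}K[y]_{\leq j-\rho-1}$, to some $u\in K[y]_{\leq\rho}$. If $f\in\fb$ and $j\leq\tau$, then $u\in N_\rho$, whence $\psi(f)=\psi(u)=0$.
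\end{proof}

\begin{lemma}\label{ci}
Let $f_i\in N_{d_i}$ $(1\leq i\leq s)$, and suppose that their parts $\bar f_i$ of degree $d_i$ have no zero. If $\rho:=\sum_i(d_i-1)\leq\tau$, then $\psi$ is $\rho$-finite.
\end{lemma}

\begin{proof}
The $\bar f_i$ form a regular sequence, so they generate all forms of degree greater than $\rho$. Their syzygies are generated by the Koszul syzygies, which lift to the $f_i$. Hence the $f_i$ form an $H$-basis of $\fb:=(f_1,\dots,f_s)$ (cf.\ \cite{MoSa}): each $u\in\fb$ can be written as $\sum_i h_if_i$ with $\deg h_if_i\leq\deg u$. If $\deg u\leq\tau$, it follows that $\psi(u)=0$.
\end{proof}

\begin{lemma}\label{curve}
Let $2\leq b\leq n-1$ and $\tau=2n+b-2$. Suppose that $q(n-1)=b$, that $q(n)=b-1$, and that $\bar N_n$ has no zero. If $\bar N_{n-1}$ does not generate $\bar N_n$, then $\psi$ is $(n+b-2)$-finite.
\end{lemma}

\begin{proof}
The ideal $\fa:=(\bar N_{n-1})$ has codimension $b$ in degrees $n-1$ and $n$, so Lemma \ref{growth}(b) applies to it. By Lemma \ref{growth}(c), $q(\tau+1-n)=q(n+b-1)=0$. Thus $\varepsilon_n$ is injective, i.e.,
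\begin{equation}\label{inj}
N_n\cap K[y]_{\leq n-1}=N_{n-1}.
\end{equation}

For $i\geq n-1$, let $L_i$ be the span of $N_{n-1}K[y]_{\leq i-n+1}$. We claim that $L_{i+1}\cap K[y]_{\leq i}=L_i$. Let $\{f_l\}$ be a basis of $N_{n-1}$, with parts $\bar f_l$ of degree $n-1$. Suppose $u=\sum_l h_lf_l$ has degree at most $i$, where $\deg h_l\leq i-n+2$. The parts of degree $i-n+2$ of the $h_l$ form a syzygy of the $\bar f_l$. Since $\fa$ has a linear resolution, this syzygy is a combination of linear syzygies $(\lambda_l)$, with coefficients of degree $i-n+1$. For each of these, $\sum_l\lambda_lf_l\in N_{n-1}$ by (\ref{inj}). Hence $u\in L_i$, as claimed.

The ideal $\fb_0:=(N_{n-1})$ therefore satisfies $\fb_0\cap K[y]_{\leq i}=L_i$ for $i\geq n-1$. In particular, in these degrees its leading forms are the nonzero forms in $\fa$.

Choose $f\in N_n$ of degree $n$ with leading form $\bar f\notin\fa$, and let $\fb:=\fb_0+(f)$. Then $\bar N_n=\fa_n+K\bar f$. By Lemma \ref{growth}(c), $\fa+(\bar f)$ contains all forms of degree $n+b-1$. Hence $K[y]=K[y]_{\leq n+b-2}+\fb$.

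Finally, let $u\in\fb$ have degree at most $\tau$. Write $u=u_0+hf$ with $u_0\in\fb_0$ and $\deg h$ minimal. Suppose $\deg h>\tau-n$, and let $\bar h$ be the leading form of $h$. Then $-\bar h\bar f$ is the leading form of $u_0$, so it lies in $\fa$. Now $\bar f$ vanishes at no zero of $\fa$, and $\fa$ is saturated in degrees $\geq n-1$, so $\bar h\in\fa$. We can then lower the degree of $h$ modulo $\fb_0$, a contradiction. Thus $\deg h\leq\tau-n$ and $u_0\in L_\tau$, whence $\psi(u)=0$.
\end{proof}

\section{The Cauchy Transform of a Relation}\label{cauchy}

Let $c$ be a relation of degree $\tau-1$ with support $\Gamma\subseteq\R^d$. Write the coordinates as $(x,y)$, with $y=(y_1,\dots,y_{d-1})$, and the points of $\Gamma$ as $p=(x_p,y_p)$. We assume that the $x_p$ are distinct. Let $K:=\R(x)$, so that $\Pol\subseteq K[y]$, and define
\begin{align}
\psi(f)&:=\sum_{p\in\Gamma}\frac{c(p)f(x,y_p)}{x-x_p}\qquad(f\in K[y]_{\leq\tau}),\label{psi}\\
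C(f)&:=\sum_{p\in\Gamma}\frac{c(p)f(p)}{x-x_p}\qquad(f\in\Pol).\notag
\end{align}
The functional $\psi$ is $K$-linear and $\psi(1)\neq0$, so Section \ref{functionals} applies to it.

For $f\in\Pol_\tau$, the quotient $(f(x,y_p)-f(x_p,y_p))/(x-x_p)$ is a polynomial of degree at most $\tau-1$ in $p$, and so it is annihilated by $c$. Expanding $1/(x-x_p)$ in powers of $1/x$ as well, we obtain
\begin{equation}\label{decay}
\psi(f)=C(f)=O(x^{\deg f-\tau-1})\quad\text{as }x\to\infty\qquad(f\in\Pol_\tau).
\end{equation}
Applying the first equality to products of $f\in\I_j(\Gamma)$ with monomials in $y$, we see that
\begin{equation}\label{IinN}
\I_j(\Gamma)\subseteq N_j.
\end{equation}

For $f\in\I_n(\Gamma)$, let $f_n$ be its homogeneous part of degree $n$. Let $\fj$ be the ideal of $\R[y]$ generated by the forms $f_n(0,y)$. The next result is in the spirit of the converse to Abel's theorem (cf.\ \cite{Gri}). It produces a curve from $\psi$, and shows that the curve is smooth at one of the real points of $\Gamma$.

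\begin{proposition}\label{arc}
Let $\tau=n+k$ with $0\leq k\leq n+1$, and suppose that $\fj$ contains all forms of degree $\tau+1$. If $\psi$ is $k$-finite, then $\Gamma$ is not $n$-isolated.
\end{proposition}

\begin{proof}
Let $\fb$ be as in the definition of $k$-finiteness, and let $W:K[y]\to K$ be the extension of $\psi$ that vanishes on $\fb$. Consider the ideal $\fr:=\{f:W(fK[y])=0\}\supseteq\fb$. Since $K[y]=K[y]_{\leq k}+\fb$ and $k=\tau-n$, we have $N_n\subseteq\fr$. By (\ref{IinN}), $\I_n(\Gamma)\subseteq\fr$.

We first locate the poles of $W$. By hypothesis, $x$ and the forms $f_n$ generate all forms in $(x,y)$ of degree greater than $\tau$. By induction on the degree, each $f\in\Pol$ is therefore congruent, modulo the ideal generated by $\I_n(\Gamma)$, to a sum $\sum_ix^ig_i(y)$ with $g_i\in\R[y]$ and $\deg g_i\leq\min\{\tau,\deg f-i\}$. Then
\[
W(f)=\sum_ix^iC(g_i),\qquad C(f)=\sum_iC(x^ig_i).
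\]
Since $x^iC(g_i)-C(x^ig_i)$ is a polynomial, (\ref{decay}) gives
\begin{equation}\label{poles}
W(f)-C(f)\in\R[x],\qquad W(f)=O(x^{\deg f-\tau-1})\qquad(f\in\Pol).
\end{equation}

Let $B:=K[y]/\fr$, and let $A\cong\Pol/(\Pol\cap\fr)$ be the image of $\Pol$ in $B$. By the above, $A$ is a finitely generated $\R[x]$-module that spans $B$ over $K$. If $f\in\Pol\cap\fr$, then $C(f)$ has no poles, so $f|_\Gamma\equiv0$. Thus $B\neq0$, and the elements of $A$ can be evaluated at the points of $\Gamma$.

We next select a point of $\Gamma$. The form $W(fg)$ is nondegenerate on $B$. Choose a $K$-basis $b_1=1,b_2,\dots,b_m$ of $B$ consisting of monomials in $y$ of degree at most $k$, and let $D:=\det(W(b_ib_j))\neq0$. By (\ref{poles}),
\[
D=O(x^\nu),\qquad\text{where }\nu:=\sum_{i=1}^m(2\deg b_i-\tau-1).
\]
Since $2k\leq\tau+1$ and $b_1=1$, we have $\nu<0$. A nonzero rational function that vanishes at infinity has a pole. By (\ref{poles}), $D$ must have a pole at $x_p$ for some $p\in\Gamma$.

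It remains to show that $p$ is a smooth point of the curve defined by $\Pol\cap\fr$. Let $t:=x-x_p$, and let $R\subseteq K$ be the ring of rational functions that are regular at $x_p$. The ring $A':=RA$ is a free $R$-module of rank $m$. Let $\fm$ be the kernel of evaluation at $p$ on $A'$. We can choose an $R$-basis $1,u_2,\dots,u_m$ of $A'$ with $u_i\in\fm$, and then $t,u_2,\dots,u_m$ is an $R$-basis of $\fm$.

Let $D_0$ be the Gram determinant of the first basis. Since $D\in RD_0$, it too has a pole at $x_p$. On the other hand, $W(\fm)\subseteq R$ by (\ref{poles}). So $W$ induces a pairing $\fm\times A'\to R$, and its determinant $tD_0$ lies in $R$. It follows that $tD_0$ is a unit of $R$. The pairing is therefore perfect:
\begin{equation}\label{perfect}
A'=\{u\in B:W(u\fm)\subseteq R\}.
\end{equation}

The ring $A'/tA'$ is Artinian, so some $w\in A'\setminus tA'$ satisfies $w\fm\subseteq tA'$. Put $u:=w/t$; then $u\notin A'$ and $u\fm\subseteq A'$. By (\ref{perfect}), $u\fm\not\subseteq\fm$. Choose $z\in\fm$ with $uz\notin\fm$. The identity $(uz)f=(uf)z$ $(f\in\fm)$ shows that $z$ generates the maximal ideal of the local ring $A'_{\fm}$. This ideal contains the nonzerodivisor $t$, so $A'_{\fm}$ is regular of dimension $1$.

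Now $A'_{\fm}$ is the localization of $\Pol/(\Pol\cap\fr)$ at the real point $p$. Hence $\Pol\cap\fr$ is generated near $p$ by $d-1$ real polynomials with independent gradients. By the Implicit Function Theorem, its real zero set contains an arc through $p$. Since $\I_n(\Gamma)\subseteq\Pol\cap\fr$, the set $\Gamma$ is not $n$-isolated.
\end{proof}

\section{The Cayley--Bacharach Estimate}\label{proofgap}

\begin{proof}[Proof of Theorem \ref{gap}]
We use induction on $k$; the case $k=1$ is clear. Let $k\geq2$, let $c$ be the relation, and put
\[
\tau:=n+k,\qquad a:=\max\{1,k-n+3\}\leq4.
\]
Assume, for a contradiction, that $H_\Gamma(k-1)<E_n(k)$. We leave the case $n=k=2$ to Step 5, so (\ref{Esigma}) gives
\begin{equation}\label{small}
H_\Gamma(k-1)<\sigma_a(k-1).
\end{equation}

After adding variables, we may assume $d\geq3$. Regard $\Gamma$ as a subset of $\mathbb{P}^d$, with homogeneous ideal $I$ in the real polynomial ring $S$. Let $X$ be the complex projective zero set of $I_n$. The points of $\Gamma$ are isolated in $X(\R)$. Every form of degree at most $n$ that vanishes on $\Gamma$ also vanishes on $X$.

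\smallskip
\textit{Step 1: $\dim X\leq1$.}
Otherwise, $X$ contains a reduced surface $\Sigma$ of pure dimension $2$, defined over $\R$. Let $b$ be its degree. A general real linear projection $\pi$ to $\mathbb{P}^3$ maps $\Sigma$ finitely and birationally onto a surface of degree $b$, and sends $\Gamma\setminus\Sigma$ outside that surface. Writing $H_\Sigma$ for the Hilbert function of $\Sigma$, we have
\[
\sigma_b(k-1)\leq H_\Sigma(k-1)\leq H_\Gamma(k-1)<\sigma_a(k-1).
\]
By (\ref{sigma}), this forces $b<a$ and $b\leq k-1$.

Suppose $\Gamma\subseteq\Sigma$. An isolated real point of $\Sigma$ is singular. Its image is singular on $\pi(\Sigma)$, because a finite birational map is an isomorphism over the smooth locus. Hence the partial derivatives of the reduced equation of $\pi(\Sigma)$ pull back to forms of degree $b-1\leq n$ that vanish on $\Gamma$. They must then vanish on all of $\Sigma$, which is impossible.

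So $\Gamma':=\Gamma\setminus\Sigma$ is nonempty. Let $\varphi$ be the pull-back of the equation of $\pi(\Sigma)$. Then $\varphi c$ is a relation of degree $n+(k-b)-1$ with support $\Gamma'$. In degree $k-1$, restriction maps $S/I$ onto the coordinate ring of $\Sigma$. Its kernel contains the multiples of $\varphi$, which form a space of dimension $H_{\Gamma'}(k-1-b)$. By the induction hypothesis and (\ref{additive}),
\[
H_\Gamma(k-1)\geq\sigma_b(k-1)+\sigma_{a-b}(k-1-b)=\sigma_a(k-1),
\]
contrary to (\ref{small}).

\smallskip
\textit{Step 2: the Cauchy transform in general coordinates.}
A real projective change of coordinates that keeps $\Gamma$ in affine space multiplies each $\Pol_j|_\Gamma$ by a nowhere vanishing function. It therefore preserves our hypotheses, once $c$ is rescaled. Take general real homogeneous coordinates $(\xi_0:\xi_1:y)$, and work in the chart $\xi_0=1$, with $x=\xi_1$. The $x_p$ are then distinct, and by Step 1, $X$ does not meet $\{\xi_0=\xi_1=0\}$. Let $\psi$ be as in (\ref{psi}), with $G_j$, $\bar N$ and $q$ as in Section \ref{functionals}.

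Let $\bar I$ be the image of $I$ in $S/(\xi_0,\xi_1)=\R[y]$. Then $\bar I_n$ has no zero, and it generates $\fj$. By (\ref{small}) and Lemma \ref{growth}(d),(a), the codimension of $\bar I$ is at most $\min\{a-1,k-1\}$ in every degree $\geq k-1$. Lemma \ref{growth}(c) now shows that $\fj$ contains all forms of degree $n+k-1$. By Proposition \ref{arc},
\begin{equation}\label{notfinite}
\psi\text{ is not $k$-finite.}
\end{equation}
By (\ref{IinN}), $\bar I\subseteq\bar N$. Hence $\bar N_n$ has no zero, and
\begin{equation}\label{qsmall}
q(j)\leq\min\{a-1,k-1\}\qquad(j\geq k-1).
\end{equation}
In particular, $q(n+3)=0$ by Lemma \ref{growth}(c).

The substitution $\xi_0=1$, $\xi_1=x$ maps $K\otimes(S/I)_j$ onto $G_j$ and annihilates the multiples of $\xi_1-x\xi_0$. This linear form over $K$ vanishes at no point of $\Gamma$, so it is a nonzerodivisor. Therefore $\dim G_j\leq H_\Gamma(j)-H_\Gamma(j-1)$. Summing over $j\leq k-1$, and using (\ref{duality}) with $q(n+3)=0$, we obtain
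\begin{equation}\label{count}
\sum_{i=0}^{k-1}(k-i)q(i)-q(n+2)\leq H_\Gamma(k-1)<E_n(k).
\end{equation}

\smallskip
\textit{Step 3: reduction to two patterns.}
We use Lemma \ref{growth}(a),(c) and (\ref{qsmall}) throughout. Whenever Lemma \ref{flat} applies with $\rho\leq k$, it contradicts (\ref{notfinite}).

If $k\leq n-2$, then $q(k-1)=0$, and Lemma \ref{flat} applies with $\rho=k-2$.

If $k=n-1$, then $q(n-1)\leq1$ and $q(n)=0$, and it applies with $\rho=n-1$.

If $k=n$, then $q(n-1)\leq\min\{2,n-1\}$. Lemma \ref{flat} applies with $\rho=n-1$ unless $q(n)>0$. So $q(n-1)=2$, $q(n)=1$ and $n\geq3$.

If $k=n+1$, then $q(n)\leq\min\{3,n\}$. When $q(n)\leq1$ we have $q(n+1)=0$, and Lemma \ref{flat} applies with $\rho=n$. So $q(n)\geq2$, and hence $q(n)-q(n+2)\geq2$. If $q(n-1)\geq\min\{n,4\}$, then $q(i)\geq\min\{i+1,4\}$ for all $i\leq n-1$. The left side of (\ref{count}) is then at least $\sigma_4(n)-2=E_n(k)$, which is impossible. Thus $q(n-1)\leq\min\{n-1,3\}$, and so $q(n-1)>q(n)$. It follows that $q(n-1)=3$, $q(n)=2$ and $n\geq4$.

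\smallskip
\textit{Step 4: the two remaining patterns.}
We now have $a\in\{3,4\}$, $a\leq n$, $k=n+a-3$, and
\[
q(n-1)=a-1,\qquad q(n)=a-2,\qquad q(n+2)=0.
\]
By (\ref{notfinite}) and Lemma \ref{curve} with $b=a-1$, the space $\bar N_{n-1}$ generates $\bar N_n$. So $\bar N_{n-1}$ has no zero. If $q(n-2)<\min\{n-1,a\}$, then Lemma \ref{growth}(c) would give $q(n-1)\leq a-2$. Therefore, by Lemma \ref{growth}(a),
\begin{equation}\label{full}
q(i)\geq\min\{i+1,a\}\qquad(0\leq i\leq n-2).
\end{equation}
With equality throughout (\ref{full}), the left side of (\ref{count}) equals $E_n(k)-(a-2)$. A strict inequality at any $i$ would add at least $k-i\geq a-1$. So equality holds throughout.

In particular $q(1)=2$, so $K[y]/(\bar N_1)$ is a polynomial ring in two variables. For $a':=\min\{a,n-1\}$ we have $q(a')\leq a'$. Hence some element of $\bar N_{a'}$ gives a nonzero binary form, and a general element of $\bar N_{n-1}$ gives a binary form coprime to it. We apply Lemma \ref{ci} to these two elements together with a basis of $\bar N_1$. It shows that $\psi$ is $(a'+n-3)$-finite. Since $a'+n-3\leq k$, this contradicts (\ref{notfinite}).

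\smallskip
\textit{Step 5: the case $n=k=2$.}
Here $H_\Gamma(1)\leq4$, so we may take $d=3$. If $\dim X\geq2$, then $X$ is $\mathbb{P}^3$, or a real quadric surface, or the union of a real plane and a real linear subspace. Each of these has at most one isolated real point, whereas $\card\Gamma\geq2$. So $\dim X\leq1$. In general coordinates, $\fj$ then contains two coprime binary quadrics, and hence all cubics. By Lemma \ref{ci}, $\psi$ is $2$-finite, contrary to Proposition \ref{arc}.
\end{proof}

\section{The Moment Problem with Finite Variety}\label{moment}

We return to a sequence $\beta^{(2n)}$ with $r\leq v<+\infty$. In the next result, the proof of (iii) $\Rightarrow$ (i) is the interpolation argument of \cite[Section 2]{CFM}.

\begin{proposition}\label{reduction}
Let $k\geq0$. Suppose that $\iota(\Gamma)\leq n+k$ for every $\Gamma\subseteq\V$ with $e_n(\Gamma)\leq v-r$. Then conditions (i), (iii) and (iv) of Theorem \ref{main} are equivalent, and they imply $\iota(\V)\leq n+k$. If $k\leq n$, they are also equivalent to (ii).
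\end{proposition}

\begin{proof}
For a positive extension $\M(m)$ and $j\leq m$, let $\mathcal{N}_j\subseteq\Pol_j$ be the kernel of $\M(j)$. Positivity gives $\mathcal{N}_j=\mathcal{N}_m\cap\Pol_j$. In particular, the variety $\V'$ of $\M(m)$ is contained in $\V$.

(i) $\Rightarrow$ (iii), (iv). A representing measure has finite support, so it has moments of all orders. These give the required extensions.

(iii) $\Rightarrow$ (i). Since $\V'\subseteq\V$, the extended Riesz functional $\Lambda$ vanishes on $\I_{2n+2k}(\V)$. Hence there are real numbers $\alpha_p$ such that
\[
\Lambda(f)=\sum_{p\in\V}\alpha_pf(p)\qquad(f\in\Pol_{2n+2k}).
\]
It follows that $\I_n(\V)\subseteq\mathcal{N}_n$, and the reverse inclusion holds by the definition of $\V$. Thus $H_{\V}(n)=r$ and $e_n(\V)=v-r$, so $\iota(\V)\leq n+k$. Choose $\ell_p\in\Pol_{n+k}$ equal to $1$ at $p$ and to $0$ elsewhere on $\V$. Then $\alpha_p=\Lambda(\ell_p^2)\geq0$, and $\sum_p\alpha_p\delta_p$ is a representing measure.

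If $k\leq n$, every representing measure $\mu$ satisfies $\mu(\{p\})=\Lambda(\ell_p)$, a number determined by $\beta$. This gives (ii), and (ii) $\Rightarrow$ (i) is trivial.

(iv) $\Rightarrow$ (i). Let $m:=n+k+1$. For each $\Gamma\subseteq\V'$, the number
\[
\rank\M(j)-H_\Gamma(j)=\dim\bigl(\I_j(\Gamma)/\mathcal{N}_j\bigr)
\]
is nonnegative and nondecreasing in $j\leq m$. Suppose $\iota(\V')\geq m$, and choose a minimal $\Gamma\subseteq\V'$ with $H_\Gamma(m-1)<\card\Gamma$. Then $H_\Gamma(m-1)=\card\Gamma-1$, so $\iota(\Gamma)=m$. Consequently,
\[
e_n(\Gamma)=H_\Gamma(m)-H_\Gamma(n)\leq\rank\M(m)-r\leq v-r,
\]
and the hypothesis gives $\iota(\Gamma)\leq m-1$, a contradiction. Hence
\[
\card\V'=H_{\V'}(m-1)\leq\rank\M(m-1)\leq\rank\M(m)\leq\card\V'.
\]
So $\M(m)$ is a flat extension of $\M(m-1)$, and $\beta$ has a representing measure.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{allgaps}]
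Every subset of $\V$ is $n$-isolated. Theorem \ref{main} and Theorem \ref{allgaps}(b) thus follow from Corollary \ref{interp} and Proposition \ref{reduction}.

In Theorem \ref{allgaps}(a), sufficiency is the Flat Extension Theorem. For necessity, note that the matrix $\M(j)$ of a positive measure with finite support $\Gamma$ has rank $H_\Gamma(j)$. It is therefore enough to find a representing measure whose support satisfies $\iota(\Gamma)\leq n+k$.

If $v-r<2n^2$, Proposition \ref{reduction} gives $\iota(\V)\leq n+k$. Otherwise $k=n$, and we use Carath\'eodory's argument. Take a representing measure with minimal support $\Gamma$. If a subset of $\Gamma$ supported a relation of degree $2n$, we could add a multiple of it to the measure and remove an atom. Hence $\iota(\Gamma)\leq2n$.
\end{proof}

\begin{remark}
The proof of (iii) $\Rightarrow$ (i) uses consistency only through the vanishing of $\Lambda$ on $\I_{2n+2k}(\V)$. This condition is linear in the new moments. In that form, (iii) is a single semidefinite feasibility problem with no rank constraint.
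\end{remark}

\section{Examples with $r<v<+\infty$}\label{examples}

We call a finite set $\Gamma$ \textit{$n$-closed} if it equals the real zero set of $\I_n(\Gamma)$. We first show that grids attain the thresholds.

\begin{example}\label{grids}
A \textit{grid of type} $(n_1,\dots,n_d)$ is a product $\Gamma$ of subsets of $\R$ with these cardinalities. It is $n$-closed if all $n_i\leq n$. The number $H_\Gamma(j)$ counts the exponents $\alpha$ with $0\leq\alpha_i<n_i$ and $|\alpha|\leq j$, so $\iota(\Gamma)=\sum_i(n_i-1)$. Suppose $\iota(\Gamma)=n+k$. By the symmetry $\alpha_i\mapsto n_i-1-\alpha_i$, we have $e_n(\Gamma)=H_\Gamma(k-1)$. The following $n$-closed grids therefore have $\iota(\Gamma)=n+k$ and $e_n(\Gamma)=E_n(k)$:
\[
\begin{array}{ll}
(n,k+2) & (1\leq k\leq n-2),\\
(n,n,2) & (k=n-1),\\
(n,n,3) & (k=n\geq3),\\
(2,2,2,2) & (k=n=2),\\
(n,n,4) & (k=n+1,\ n\geq4).
\end{array}
\]
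In particular, for each $n\geq2$ there is one with $e_n(\Gamma)=1$ and $\iota(\Gamma)=n+1$. \qed
\end{example}

The next construction fills in the values between the thresholds.

\begin{lemma}\label{join}
If $\Gamma_1$ is $n$-closed and $\iota(\Gamma_1)>n$, then for every $e\geq e_n(\Gamma_1)$ there is an $n$-closed set $\Gamma$ with $e_n(\Gamma)=e$ and $\iota(\Gamma)=\iota(\Gamma_1)$.
\end{lemma}

\begin{proof}
By induction, it suffices to raise $e_n$ by $1$. Let $\Gamma_2$ be an $n$-closed grid with $e_n(\Gamma_2)=1$ and $\iota(\Gamma_2)=n+1$. In coordinates $(u,w,s)$, let
\[
\Gamma:=\{(u,0,0):u\in\Gamma_1\}\cup\{(0,w,1):w\in\Gamma_2\}.
\]
The quadrics $s(1-s)$, $su_i$ and $(1-s)w_i$ define the union of the two affine subspaces $\{(u,0,0)\}$ and $\{(0,w,1)\}$. The polynomial
\[
f(u)+g(w)-f(0)s-g(0)(1-s)
\]
restricts to $f$ on the first and to $g$ on the second. Hence $\Gamma$ is $n$-closed, and $H_\Gamma(j)=H_{\Gamma_1}(j)+H_{\Gamma_2}(j)$ for $j\geq1$.
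\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $e\geq E_n(k)$ and $k\geq1$, Example \ref{grids} and Lemma \ref{join} give an $n$-closed set $\Gamma$ with $e_n(\Gamma)=e$ and $\iota(\Gamma)=n+k\leq2n$. A signed measure on $\Gamma$ is then determined by its moments of degree at most $2n$.

(a) We use one negative density, as in \cite{Ble1}. Let $p$ belong to the support of a relation of degree $n+k-1$ on a subset of $\Gamma$. For $\epsilon>0$, define
\[
\Lambda(f):=\sum_{w\in\Gamma\setminus\{p\}}f(w)-\epsilon f(p).
\]
On $\Pol_{n+k-1}$, evaluation at $p$ is a linear combination of the other evaluations. So for small $\epsilon$ we have $\Lambda(f^2)>0$ whenever $f\in\Pol_{n+k-1}$ and $f|_\Gamma\not\equiv0$. For $n\leq j\leq n+k-1$, the matrix $\M(j)$ is thus positive, with kernel $\I_j(\Gamma)$ and variety $\Gamma$, and it is consistent. In particular, $v-r=e$. A representing measure would be supported in $\Gamma$ and would have density $-\epsilon$ at $p$, so there is none.

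(b) Let $\beta$ consist of the moments of $\mu:=\sum_{w\in\Gamma}\delta_w$. Then $\V=\Gamma$, $v-r=e$, and $\mu$ is the only representing measure. If a positive extension $\M(n+j)$ admits a flat extension, then it has a $\rank\M(n+j)$-atomic representing measure, which must be $\mu$. Hence $H_\Gamma(n+j)=\card\Gamma$, and so $j\geq k$.

(c) Starting from the grid of type $(n,n,4)$, we obtain an $n$-closed set $\Gamma$ with $e_n(\Gamma)=e$ and $\iota(\Gamma)=2n+1$. Let $c$ be a relation of degree $2n$ on a subset of $\Gamma$, extended by zero. For small $|t|$, the measures $\sum_{w\in\Gamma}(1+tc(w))\delta_w$ are positive and represent the same $\beta^{(2n)}$. This sequence has variety $\Gamma$ and gap $e$.
\end{proof}

\begin{remark}\label{open}
(i) With the grids of types $(2,2,2,2,2)$ and $(3,3,3,2)$, the proof of (c) shows that uniqueness can fail for $n=2$ when $v-r\geq16$, and for $n=3$ when $v-r\geq27$. Theorem \ref{main} gives uniqueness for $v-r<8$ and $v-r<18$, respectively. We have not decided the intermediate values.\newline
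(ii) The example in (a) satisfies the variety condition. So the order $n+k+1$ in Theorem \ref{main}(iv) can be lowered by at most $1$.\newline
(iii) If $n$ is large relative to $e$, then $\kappa(n,e)=\lfloor(\sqrt{8e+1}-1)/2\rfloor$. Thus Theorem \ref{allgaps}(b) gives, to within $1$, the best bound for condition (iii) that depends on the gap alone. We do not claim that it is optimal for a fixed $n$ when $v-r\geq2n^2$.
\end{remark}

\end{document}
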